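\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nsf}{nsf}
\DeclareMathOperator{\Ad}{Ad}

\title{Zeros of Killing fields and\\ boundary in the orbit space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S15, 53C21}

\begin{document}

\begin{abstract}
Let a compact connected Lie group act isometrically on an orientable
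positively curved manifold of large dimension, and suppose that the orbit
space has boundary. Gorodski, Kollross and Wilking proved that some normal
subgroup of positive dimension then has fixed points and accounts for the
whole boundary. We give a short proof of their theorem, with the same
dimension bound. It rests on a rank estimate for the covariant derivative
of a Killing field, and it uses neither symmetric spaces nor computations
for individual simple groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General observations}

Let a compact Lie group $G$ act by isometries on a complete Riemannian
manifold $M$. The orbit space $X=M/G$ is divided into \emph{strata}, the
connected components of the sets of constant orbit type. A \emph{face} of
$X$ is the closure of a stratum of codimension one, and the
\emph{boundary} $\partial X$ is the union of the faces.

Having boundary is a strong condition on an action. Its consequences for
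representations are studied in~\cite{S,GL}, and those for positively
curved manifolds in~\cite{Wi}. Gorodski, Kollross and Wilking~\cite{GKW}
showed that in positive curvature it forces fixed points, once $\dim M$
exceeds roughly $2\dim G$. Our purpose is to give a simpler proof of this
fact.

\subsection{Dimension estimate}

Let $\Lg$ be the Lie algebra of $G$, let $\Lg_{ss}=[\Lg,\Lg]$, and let
$\nsf\Lg_{ss}$ be the number of simple ideals of $\Lg_{ss}$. Put
\[ \phi(G)=2\dim\Lg+8\rk\Lg_{ss}+4\nsf\Lg_{ss}. \]
This is the number $\alpha_G+\beta_G$ of~\cite{GKW}. It is even, and
$\phi(G)=\phi(N)+\phi(G/N)$ for every closed normal subgroup $N$. The
following is the main result of that paper \cite[Theorem~1.6]{GKW}; we
refer throughout to the arXiv version.

\begin{thm}[Gorodski--Kollross--Wilking]\label{main}
Let $M$ be a connected, complete and orientable Riemannian $n$-manifold
with positive sectional curvature, on which a compact connected Lie group
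$G$ acts effectively by isometries. Suppose that
$\partial X\neq\varnothing$ and $n>\phi(G)$. Then $G$ has a closed normal
subgroup $N$ with $\dim N>0$ and $M^N\neq\varnothing$, such that the
following holds for every component $B$ of $M^N$ of largest dimension.
\begin{enumerate}
\item[(a)] $B$ is $G$-invariant and its generic points have isotropy
group $N$. Thus $B$ contains principal orbits of the $G$-action on $M^N$.
\item[(b)] $B/G$ has no boundary, and it lies in every face of $X$.
\item[(c)]
\begin{enumerate}
\item[(i)] All isotropy groups belonging to codimension one strata of $X$
are contained in $N$.
\item[(ii)] If $b\in B$ is generic, the orbit space of the slice
representation of $N$ at $b$ has non-empty boundary.
\item[(iii)] If $M$ is simply connected, the same is true of the
restriction of this representation to the identity component $N^0$.
\end{enumerate}
\end{enumerate}
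\end{thm}

Some choice of component is necessary, here as in~\cite{GKW}. A circle can
act on $\C P^k$, $k\geq2$, fixing a hyperplane and a point, and that point
does not lie over the boundary.

\subsection{Earlier work}

The only earlier proof known to us is the original one. It starts from an
involution modulo the center whose fixed point set has small codimension,
and intersects conjugates of this set by Frankel's theorem. The number of
conjugates required is an invariant of a compact symmetric space. It is
computed in \cite[\S4]{GKW} for all spaces of inner type, using their
classification and results on their totally geodesic submanifolds. A
further argument deals with products whose factors have different
invariants. We replace all of this by section~\ref{zeros} and
Lemma~\ref{generate}.

From~\cite{GKW} we keep the idea of starting with an element that fixes a
point over a stratum of codimension at most one, the induction over normal
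subgroups, and the way in which (c) is derived from~(b). Finding a zero of
a Killing field by minimizing its length is Berger's argument~\cite{Be}.
The principle that positive curvature forces isotropy groups to grow is
familiar from Wilking's isotropy lemma~\cite{Wi}. We do not reprove the
other results of~\cite{GKW}, such as the finer constants for simple groups,
the classification of representations, or the variant for intermediate
Ricci curvature.

\subsection{Outline of proof of Theorem~\ref{main}}

There is an isotropy group $K\neq\{1\}$ whose slice representation has a
non-trivial part of dimension $c\leq4$. Consider a Killing field
$\xi\in\Lg$ orthogonal to the centralizer of $K$. The main observation
(Lemma~\ref{rank}) is that, along the relevant fixed point component of an
isotropy group $L\supset K$, the covariant derivative of $\xi$ has rank at
most $\dim G/L+c$.

We use this twice. In $M$ it shows, by Berger's argument, that $\xi$ has a
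zero on that component. In the slice at the zero, with isotropy group $L'$,
it shows that the dimension of the stratum has dropped by at most
$\dim L'/L+c$. If we make several Killing fields vanish one after another,
these losses telescope. Finally, $2r+1$ fields suffice to generate a
semisimple ideal of rank $r$, and this accounts for the term
$8r+4=4(2r+1)$ in $\phi$.

\subsection{Example}

Let $G=\SO k$, $k\geq5$, act on the unit sphere $M$ of
$(k-1)\R^k\oplus\R^t$, trivially on $\R^t$. The stratum with isotropy group
$\SO j$ has codimension $\dim\SO j$ in $X$. So along the chain
$\SO2\subset\SO3\subset\cdots$ the strata lose exactly as many dimensions
as the isotropy groups gain. For $t=0$ we have $n=2\dim G-1$ and no fixed
point, so the coefficient of $\dim\Lg$ in $\phi$ cannot be lowered.

\subsection{Structure of the paper}

Section~\ref{prelim} fixes notation and states the results we quote.
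Section~\ref{zeros} contains the rank estimate and the resulting fixed
point criterion. In section~\ref{normal} we apply the criterion to a
normal subgroup, and section~\ref{pf-main} completes the proof.

\section{Preliminaries}\label{prelim}

Let $G$ be a compact Lie group acting isometrically on a connected complete
$n$-manifold $M$. Unless stated otherwise, $G$ need not be connected, the
action need not be effective and $M$ need not be orientable. We give $\Lg$
an invariant inner product and regard its elements as Killing fields. For
an orthogonal representation $V$ of a compact group $K$, we write $V^K$ for
the space of fixed vectors and $[K,V]=V\ominus V^K$ for its orthogonal
complement. Equivariant linear maps respect this splitting.

We use the standard consequences of the slice theorem~\cite{Br}. Let
$\nu_p$ be the normal space to the orbit at $p$, with the slice
representation of $G_p$. For small $x\in\nu_p$, the point $\exp_px$ has
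isotropy group $(G_p)_x$ and slice representation $\nu_p\ominus\Lg_px$. The
stratum of $X$ through $Gp$ has dimension
\[ d(p):=\dim\nu_p^{G_p}. \]
The point $p$ is \emph{regular} if $[G_p,\nu_p]=0$. It is \emph{important}
if its stratum has codimension one, that is, if $[G_p,\nu_p]\neq0$ and
$G_p$ is transitive on the unit sphere of this space. The regular points
project to a single dense stratum, and the closure of a stratum is a union
of strata. For a closed subgroup $L$, the components of $M^L$ are closed
totally geodesic submanifolds, and $\dim M^L$ denotes the largest of their
dimensions.

Four further results will be quoted. None is needed in
section~\ref{zeros}.
\begin{enumerate}
\item[(R1)] A compact positively curved manifold of odd dimension is
orientable (Synge~\cite{Sy}).
\item[(R2)] If $M$ is compact and positively curved and $\Phi$ is a face of
$X$, then the complement in $M$ of the preimage of $\Phi$ is equivariantly
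diffeomorphic to the normal bundle of an orbit (the soul orbit theorem
\cite[Theorem~4.1]{Wi}; compare~\cite{Sp}).
\item[(R3)] If $G$ is connected and $M$ is simply connected, there are no
special exceptional orbits, that is, $\dim[G_p,\nu_p]\neq1$ for all $p$
\cite[Theorem~IV.3.12]{Br}.
\item[(R4)] A complete non-compact positively curved manifold has a smooth
exhaustion function with positive definite Hessian (Greene--Wu~\cite{GW}).
\end{enumerate}

The next lemma is also standard, but we need it in this precise form.

\begin{lem}\label{slice}
Let $L=G_p$, let $P$ be the component of $M^L$ through $p$, and let
$q\in P$. Then there is $x\in\nu_q$ with $(G_q)_x=L$ and
$\nu_q\ominus\Lg_qx\cong\nu_p$ as representations of $L$. In particular,
the points with isotropy group $L$ are dense in $P$.
\end{lem}

\Pf Let $Z$ be the identity component of the centralizer of $L$. The orbit
$Zp$ lies in $P$, its points have isotropy group $L$, and its tangent
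spaces consist of the $L$-fixed vectors tangent to $Gp$. Take a shortest
geodesic $\gamma:[0,1]\to P$ from $q$ to $Zp$, possibly constant. The
vector $\dot\gamma(1)$ is $L$-fixed and orthogonal to $Zp$, so it is
orthogonal to $Gp$. Hence $\gamma$ is orthogonal to all orbits, and
$x=\dot\gamma(0)$ lies in $\nu_q$. The group $(G_q)_x$ contains $L$ and
fixes $\gamma(1)$, so it equals $L$. Parallel transport in $P$ gives
$T_qM\cong T_pM$ as representations of $L$, that is,
\[ \Lg/\Lg_q\oplus\Lg_q/\Ll\oplus(\nu_q\ominus\Lg_qx)
   \cong\Lg/\Ll\oplus\nu_p. \]
Now cancel $\Lg/\Ll$. For the last claim, consider $\exp_q(tx)$ with $t>0$
small. \EPf

\section{Zeros of Killing fields}\label{zeros}

The rank estimate requires no assumption on the curvature.

\begin{lem}\label{rank}
Let $p\in M$ and $L=G_p$. Suppose that some $x\in\nu_p$, with isotropy
group $K=L_x$, satisfies $\dim[K,\nu_p\ominus\Ll x]\leq c$. Then for every
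$\xi\in[K,\Lg]$ the linear map
\[ (T_pM)^L\to T_pM,\qquad v\mapsto\nabla_v\xi, \]
has rank at most $\dim G/L+c$.
\end{lem}

\Pf For $v\in(T_pM)^L$, define $A_v:\Lg\to T_pM$ by $A_v\eta=\nabla_v\eta$.
Since $L$ fixes $v$, this map is $L$-equivariant and vanishes on $\Ll$.
Therefore $\eta\mapsto\langle A_v\eta,x\rangle$ is a $K$-invariant linear
form on $\Lg/\Ll$. The vectors $v$ for which this form is zero make up a
subspace $E$ of codimension at most $\dim(\Lg/\Ll)^K$.

Let $v\in E$. Then $A_v(\Lg)$ is an $L$-invariant subspace orthogonal to
$x$, and so it is orthogonal to $\Ll x$. As $\xi\in[K,\Lg]$, equivariance
gives
\[ \nabla_v\xi\in[K,T_pM\ominus\Ll x]
   \cong[K,\Lg/\Ll]\oplus[K,\nu_p\ominus\Ll x]. \]
Hence the rank is at most
$\dim(\Lg/\Ll)^K+\dim[K,\Lg/\Ll]+c=\dim G/L+c$. \EPf

\medskip

For the rest of this section, $M$ is compact and positively curved. We fix
$p_0\in M$, put $K=G_{p_0}$, and choose $c\geq\dim[K,\nu_{p_0}]$. Let $F$
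be the component of $M^K$ through $p_0$. By Lemma~\ref{slice}, the slice
representation at every point of $F$ satisfies the hypothesis of
Lemma~\ref{rank}, with this $K$ and this $c$.

\begin{lem}\label{step}
Let $\xi\in[K,\Lg]$, and let $p\in F$ satisfy $d(p)>\dim G/G_p+c$. Then
$\xi$ has a zero $q\in F$ with $G_q\supset G_p$ and
\[ d(q)\geq d(p)-\dim G_q/G_p-c. \]
\end{lem}

\Pf Let $L=G_p$ and let $P\subset F$ be the component of $M^L$ through $p$.
By Lemma~\ref{rank}, $\nabla\xi$ has rank at most $\dim G/L+c$ on the
tangent space of $P$ at each point with isotropy group $L$. These points
are dense in $P$, so the bound holds on all of~$P$.

Let $p'$ minimize $|\xi|$ on $P$. Since $\dim P\geq d(p)>\dim G/L+c$, there
is a unit vector $v\in T_{p'}P$ with $\nabla_v\xi=0$. The geodesic with
initial velocity $v$ stays in $P$, and $\xi$ is a Jacobi field along it.
Thus
\[ 0\leq\frac12\,\frac{d^2}{dt^2}\Big|_{t=0}|\xi|^2
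   =-\langle R(\xi,v)v,\xi\rangle. \]
The vector $v$ is fixed by $K$ and $\xi(p')\in[K,T_{p'}M]$, so the two are
orthogonal. As the curvature is positive, $\xi(p')=0$.

Among the zeros of $\xi$ on $P$, choose $q$ so that $L'=G_q$ is minimal
under inclusion, and put $V=\nu_q$. Note that $L\subset L'$ and
$\xi\in\Ll'\cap[K,\Lg]=[K,\Ll']$. If $v\in V^L$ and $\xi\cdot v=0$, then
for small $t>0$ the point $\exp_q(tv)$ is a zero of $\xi$ on $P$ with
isotropy group $L'_v$. By minimality $L'_v=L'$. So the kernel of $\xi$ on
$V^L$ is contained in $V^{L'}$.

By Lemma~\ref{slice}, the linear action of $L'$ on $V$ has a point with
isotropy group $L$ and slice representation $\nu_p$. In particular
$\dim V^L\geq d(p)$. Apply Lemma~\ref{rank} to this linear action at that
point. Here $\nabla_v\xi=\xi\cdot v$, so $\xi$ has rank at most
$\dim L'/L+c$ on $V^L$. We conclude that
\[ d(q)=\dim V^{L'}\geq\dim V^L-\dim L'/L-c\geq d(p)-\dim L'/L-c, \]
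as claimed. \EPf

\begin{prop}\label{fixed}
Let $\xi_1,\ldots,\xi_s\in[K,\Lg]$, and suppose that their one-parameter
groups together with $K$ generate a dense subgroup of $G$. Put
\[ m=2\dim G/K+c(s+1). \]
If $n>m$, then $M^G\neq\varnothing$ and $\dim M^G\geq n-m$.
\end{prop}

\Pf We construct $p_0,\ldots,p_s\in F$ such that $\xi_1,\ldots,\xi_i$
vanish at $p_i$ and
\begin{equation}\label{chain}
d(p_i)\geq n-m+\dim G/G_{p_i}+c(s-i).
\end{equation}
For $i=0$ this reads $d(p_0)\geq n-\dim G/K-c$, which holds by the choice
of $c$. If \eqref{chain} holds for some $i<s$, then
$d(p_i)>\dim G/G_{p_i}+c$. Lemma~\ref{step}, applied to $\xi_{i+1}$ and
$p_i$, then yields $p_{i+1}$. The earlier fields vanish there because
$G_{p_{i+1}}\supset G_{p_i}$. Finally $G_{p_s}=G$ by hypothesis, and
$\dim M^G\geq d(p_s)\geq n-m$. \EPf

\section{Normal subgroups with fixed points}\label{normal}

In this section $G$ is connected.

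\begin{lem}\label{generate}
Let $\sigma\in G$ and $\Lp=(1-\Ad_\sigma)\Lg$. The subalgebra $\Lg'$
generated by $\Lp$ is a semisimple ideal of $\Lg$. It is generated by
$2r+1$ elements of $\Lp$, where $r=\rk\Lg'$.
\end{lem}

\Pf Both summands of $\Lg=\Lg^\sigma\oplus\Lp$ normalize $\Lg'$, so $\Lg'$
is an ideal. It is semisimple because $\Lp\subset\Lg_{ss}$.

Choose a maximal torus containing $\sigma$. Then $\Lp$ is the sum of the
real root planes $\Lg_\alpha$, where $\alpha$ runs through the set $\Delta$
of positive roots that are non-trivial on $\sigma$. The bracket of two
basis vectors of $\Lg_\alpha$ is a non-zero multiple of the coroot of
$\alpha$. The coroots of $\Delta$ span an Abelian subalgebra
$\Lt'\subset\Lg'$, of dimension at most $r$. Hence some $2r$ elements of
$\Lp$ generate a subalgebra containing $\Lt'$. The planes $\Lg_\alpha$,
$\alpha\in\Delta$, are irreducible and pairwise inequivalent under $\Lt'$.
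So one more element, with a non-zero component in each of them, generates
$\Lp$ as a $\Lt'$-module. \EPf

\begin{prop}\label{reduce}
Let $M$ be compact and positively curved, let the action be effective, and
let $n>\phi(G)$. Suppose that the principal isotropy group is non-trivial
or that $\partial X\neq\varnothing$. Then $G$ has a closed normal subgroup
$N\neq\{1\}$ with
\[ \dim M^N>\phi(G/N). \]
If $M$ is orientable, we can take $\dim N>0$.
\end{prop}

\Pf We first choose a point $p_0$ and an element $\sigma\neq1$ of
$K=G_{p_0}$, and we put $c=\dim[K,\nu_{p_0}]$. If the principal isotropy
group is non-trivial, let $p_0$ be regular and $\sigma\neq1$ arbitrary.
Then $c=0$, and $\sigma$ is not central because the action is effective.
Otherwise let $p_0$ be important. Then $K$ acts simply transitively on a
sphere, so $K=S^0$, $S^1$ or $S^3$, with $c=1$, $2$ or $4$. In the first
two cases let $\sigma$ be a topological generator of $K$, and in the third
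of a circle in $K$.

\emph{Suppose $\sigma$ is not central in $G$.} Let $G'$ be the closed
connected normal subgroup with the Lie algebra $\Lg'\neq0$ of
Lemma~\ref{generate}, and let $\xi_1,\ldots,\xi_{2r+1}$ be the generators
found there. Since $\sigma$ is central modulo $G'$, the closed subgroup $N$
generated by $\sigma$ and $G'$ is normal, and it acts trivially on
$\Lg/\Ln$.

We apply Proposition~\ref{fixed} to the action of $N$. Its isotropy group
at $p_0$ is $K\cap N$. Its slice representation is the sum of $\nu_{p_0}$
and a quotient of $\Lg/\Ln$, so the non-trivial part has dimension at most
$c$. The $\xi_i$ lie in $[K\cap N,\Ln]$ because $\sigma\in K\cap N$. Now
\[ m=2\dim N-2\dim(K\cap N)+c(2r+2)\leq2\dim N+8r+4\leq\phi(N). \]
The first inequality is clear for $c\leq2$. For $c=4$ it holds because
$K\cap N$ is an infinite normal subgroup of $K=S^3$, and so has
dimension~$3$. Thus $n>m$, and $\dim M^N\geq n-\phi(N)>\phi(G/N)$.

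\emph{Suppose $\sigma$ is central in $G$.} Then $K$ is $S^0$ or $S^1$ and
is central, and we take $N=K$. It acts trivially on the orbit $Gp_0$, so
$\dim M^N\geq n-c$. If $K=S^1$, then $n-c>\phi(G)-2=\phi(G/N)$. If $K=S^0$,
then $\sigma$ acts on $T_{p_0}M$ as a reflection. As $G$ is connected, $M$
is not orientable, and $n$ is even by~(R1). Since $\phi(G)$ is even too, we
get $n-1>\phi(G)=\phi(G/N)$. This is the only case in which $N$ is finite.
\EPf

\begin{rmk}
We include non-orientable manifolds because the proposition will be applied
to fixed point components. These need not inherit orientability, even for
connected groups, contrary to what is stated in \cite[\S2]{GKW}. For
example, let $\SO3$ act on $\R P^5=P(\R^3\oplus\R^3)$ through the first
summand. Its fixed point set is $\R P^2$.
\end{rmk}

\section{Proof of the main result}\label{pf-main}

We assume the hypotheses of Theorem~\ref{main}. Until
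subsection~\ref{open}, $M$ is compact.

\subsection{The subgroup $N$}

Let $\mathcal N$ be the set of closed normal subgroups $N$ of $G$ with
$\dim N>0$ and $\dim M^N>\phi(G/N)$. It is non-empty by
Proposition~\ref{reduce}. Descending chains of compact submanifolds
terminate, so we can choose $N\in\mathcal N$ with $M^N$ minimal under
inclusion. Replace $N$ by the group of all elements that fix $M^N$
pointwise. Then $N$ is a maximal element of $\mathcal N$.

Let $B$ be a component of $M^N$ of largest dimension. It is $G$-invariant
because $G$ is connected. The kernel of the action on $B$ contains $N$ and
belongs to $\mathcal N$, so it equals $N$. Thus $G/N$ acts effectively on
$B$, and $\dim B>\phi(G/N)$. If this action had non-trivial principal
isotropy group, or if $B/G$ had boundary, Proposition~\ref{reduce} would
produce an element of $\mathcal N$ larger than $N$. This proves (a) and the
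first half of~(b).

\subsection{The faces}

Let $\Phi$ be a face of $X$, the closure of a codimension one stratum
$\Sigma$. We claim first that $\Phi$ meets $B/G$. If not, then by (R2) the
set $B$ is a compact component of the fixed point set of $N$ in a
$G$-vector bundle over an orbit. Such a component is invariant under
scaling, so it lies in the zero section. Then $B$ is a single orbit, which
contradicts $\dim B>\phi(G/N)\geq\dim G/N$.

Choose $b\in B$ over $\Phi$ so that $L=G_b$ is minimal under inclusion. The
slice representation at $b$ of the action on $B$ is $V=\nu_b^N$. Identify a
small ball in $\nu_b$ with its image under $\exp_b$, and let
$C\neq\varnothing$ be the set of its points lying over $\Sigma$. Write
$x\in C$ as $x_1+x_2$ with $x_1\in V$ and $x_2\perp V$. The points
$x_1+tx_2$, $0<t\leq1$, have the same isotropy group, so they lie in $C$.
Hence $x_1$ is a point of $B$ over $\Phi$, and $L$ fixes it by minimality.
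We have shown that
\begin{equation}\label{cone}
C\subset V^L\oplus V^\perp.
\end{equation}

Fix $x\in C$ and put $K=L_x$. By~\eqref{cone}, $\Ll x$ is orthogonal to
$V$. Moreover $x+v\in C$ for all small $v\in V^K$, because these points
have isotropy group $K$. So \eqref{cone} also gives $V^K=V^L$. It follows
that
\[ [L,V]=[K,V]\subset[K,\nu_b\ominus\Ll x]. \]
Since $x$ is important, $K$ is transitive on the unit sphere of the space
on the right. If $[L,V]$ were non-zero, it would therefore be the whole of
this space, and $b$ would be an important point of $B$. But $B/G$ has no
boundary, so $b$ is a regular point of~$B$.

The regular part of $B/G$ is connected and has constant orbit type, so it
lies in a single stratum of $X$. This stratum meets $\Phi$ and hence is
contained in $\Phi$. Taking closures gives $B/G\subset\Phi$, which
completes~(b).

\subsection{The slice representation along $B$}

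Let $b\in B$ have isotropy group $N$. By~(b), every codimension one stratum
of $X$ meets the image of the slice at $b$. So its isotropy groups are
conjugate into the normal subgroup $N$, and $\nu_b/N$ has a stratum of
codimension one. This proves (c)(i) and~(c)(ii).

Now let $M$ be simply connected. Choose a small $x\in\nu_b$ such that
$\exp_bx$ is important, and put $K=N_x$ and $W=[K,\nu_b\ominus\Ln x]$.
By~(R3) the unit sphere of $W$ is connected, so $K^0$ is transitive on it.
Since $K^0\subset(N^0)_x\subset K$, the point $x$ is also important for the
action of $N^0$ on $\nu_b$. This proves~(c)(iii).

\subsection{End of proof}\label{open}

It remains to treat non-compact $M$. Average the function in~(R4) over $G$.
The result is an invariant exhaustion function with positive definite
Hessian, so its only critical point is a non-degenerate minimum $o\in M^G$.
The equivariant Morse lemma and the normalized gradient flow give an
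equivariant diffeomorphism $M\cong T_oM$.

By stereographic projection, $M$ is thus the complement of a fixed point
$\infty$ in the unit sphere $S^n$ of the representation $T_oM\oplus\R$.
Here $n>\phi(G)\geq2$, so $S^n$ is simply connected. The compact case
applies to $S^n$ and gives $N$, whose fixed point set is a subsphere of
positive dimension. Removing $\infty$ disconnects neither this subsphere
nor any stratum. Since assertions (a)--(c) depend only on the smooth
action, they pass from $S^n$ to $M$. Theorem~\ref{main} is proved. \EPf

\end{document}
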